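\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.75cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wtg}{\widetilde{G}}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[The Lane-Emden system in H\"older domains]{Least energy solutions to the Lane-Emden system near the critical hyperbola: the optimal regularity of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Kim proved that, in a smooth bounded domain of $\R^n$, least energy solutions to the Dirichlet problem
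\[-\Delta u=v^p,\qquad -\Delta v=u^q\]
blow up at an interior point as the exponents approach the critical hyperbola. We determine the exact H\"older regularity of the boundary under which this is true. Let $p$ be the smaller limit exponent and $\sigma=\min\{n-2,(n-2)p-2\}$. Their theorem holds in every bounded $C^{0,\gamma}$ domain if and only if
\[\gamma\ge\frac{n-3}{n-2+\max\{\sigma,1\}}.\]
For each smaller $\gamma$ we construct a $C^{0,\gamma}$ domain in which all least energy solutions blow up at a boundary point. The result covers all $n\ge3$, all points of the hyperbola, and the Lane-Emden equation.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the Lane-Emden system
\begin{equation}\label{main}
\begin{cases}
-\Delta u=v^p,\quad -\Delta v=u^q,\quad u,v>0&\text{in }\Omega,\\
u=v=0&\text{on }\pa\Omega
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge3$, which need not be smooth. By a solution we mean a weak solution with $u,v\in H^1_0(\Omega)\cap L^\infty(\Omega)$. It has least energy if it minimizes
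\[\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{v^{p+1}}{p+1}-\frac{u^{q+1}}{q+1}\Big)dx\]
among all solutions.

\subsection{History and motivation}
Fix a point $(p,q)$ of the critical hyperbola with $p\le q$, that is,
\[\frac1{p+1}+\frac1{q+1}=\frac{n-2}n,\qquad \frac2{n-2}<p\le\frac{n+2}{n-2}.\]
Let $(u_k,v_k)$ be least energy solutions to \eqref{main} with exponents $(p_k,q_k)$ satisfying
\begin{equation}\label{exp}
(p_k,q_k)\to(p,q),\qquad p_k\le p,\qquad \ep_k:=\frac1{p_k+1}+\frac1{q_k+1}-\frac{n-2}n>0.
\end{equation}
If $p_k=q_k$, then $u_k=v_k$, and we have the scalar problem of Han \cite{H} and Rey \cite{R}. The case $p_k=p$ was treated by Guerra \cite{G} for convex domains and $p\ge1$. Choi and Kim \cite{CK} removed these two restrictions. To state their result, put
\[\alpha_k=\frac{2(p_k+1)}{p_kq_k-1},\quad \beta_k=\frac{2(q_k+1)}{p_kq_k-1},\quad M_k=\|u_k\|_\infty=\lambda_k^{\alpha_k},\quad \sigma=\min\{n-2,(n-2)p-2\},\]
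and choose $x_k\in\Omega$ with $u_k(x_k)/M_k\to1$. Let $(U,V)$ be the radial ground state of the limit system in $\R^n$ with $U(0)=1$. Set $A=\int U^q$, $E_0=\int U^{q+1}$ and
\[N_k(\ell)=\frac{A^p}{p+1}\ \text{ if }p<\frac n{n-2},\qquad N_k(\ell)=\int_{|x|<1}\big(\ell^{n-2}V(\ell x)\big)^{p_k}dx\ \text{ if }p\ge\frac n{n-2}.\]
Let $\Gamma(x)=c_n|x|^{2-n}$ be the fundamental solution of $-\Delta$, and let $G(x,y)=\Gamma(x-y)-H(x,y)$ be the Green's function of $\Omega$. Define the Robin function
\begin{equation}\label{tau}
\tau_p(x)=\begin{cases}H(x,x)&\text{if }p\ge\frac n{n-2},\\[2pt]
\displaystyle\int_{\R^n}\big(\Gamma(y-x)^{p+1}-G(y,x)^{p+1}\big)dy&\text{if }p<\frac n{n-2}.\end{cases}
\end{equation}
In the second case we also put $\wtg(x,y)=\int G(x,z)G(z,y)^pdz$. Then $\tau_p$ is the restriction to the diagonal of the regular part $\widetilde H$ of $\wtg$ used in \cite{CK}.

\begin{thmx}[\cite{G,CK}, with the constants as corrected in \cite{KM}]\label{A}
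Let $\Omega$ be smooth and $p_k=p$. Along a subsequence, $M_k\to\infty$, $x_k\to x_0\in\Omega$, and $u_k\to0$ uniformly outside each neighborhood of $x_0$. Moreover:

\noindent\textnormal{(1)} $x_0$ is a critical point of $\tau_p$ if $p\ge\frac n{n-2}$, and of $\widetilde H(\cdot,x_0)$ otherwise.

\noindent\textnormal{(2)} The blow-up rate is given by
\[\lim_{k\to\infty}\frac{\ep_k\lambda_k^{(n-2)p_k-2}}{N_k(\lambda_k)}=\frac{\sigma A}{nE_0}\,\tau_p(x_0).\]

\noindent\textnormal{(3)} In $C^1_{\rm loc}(\Omega\setminus\{x_0\})$ we have $M_kv_k\to AG(\cdot,x_0)$ and
\[M_k^{p_k}u_k\to A^p\wtg(\cdot,x_0)\ \text{ if }p<\frac n{n-2},\qquad \frac{M_k^{p_k}u_k}{N_k(\lambda_k)}\to G(\cdot,x_0)\ \text{ if }p\ge\frac n{n-2}.\]
\end{thmx}

The proof in \cite{CK} that $x_0\notin\pa\Omega$ uses a $C^2$ boundary. Some hypothesis is necessary: for the scalar equation, Pistoia and Rey \cite{PR} found a singular domain in which blow-up occurs on the boundary. We ask how much regularity Theorem \ref{A} really needs.

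\subsection{Statement of the main theorems}
For $\gamma\in(0,1]$, we call $\Omega$ a $C^{0,\gamma}$ domain if near each boundary point it is, after a rotation, the region above the graph of a $C^{0,\gamma}$ function. Define
\[\gamma_*=\frac{n-3}{n-2+\max\{\sigma,1\}}=\begin{cases}
\frac{n-3}{n-1}&\text{if }p\le\frac3{n-2},\\[2pt]
\frac{n-3}{(n-2)p+n-4}&\text{if }\frac3{n-2}\le p\le\frac n{n-2},\\[2pt]
\frac{n-3}{2(n-2)}&\text{if }p\ge\frac n{n-2}.\end{cases}\]

\begin{thmx}\label{B}
Let $n\ge3$, $p\in(\frac2{n-2},\frac{n+2}{n-2}]$ and $\gamma\in(0,1]$.

\noindent\textnormal{(i)} If $\gamma\ge\gamma_*$, the conclusions of Theorem \ref{A} hold under \eqref{exp} in every bounded $C^{0,\gamma}$ domain. In addition, $x_0$ is a global minimum point of $\tau_p$.

\noindent\textnormal{(ii)} If $\gamma<\gamma_*$, there is a bounded $C^{0,\gamma}$ domain with $0\in\pa\Omega$ such that $x_k\to0$ for every sequence of least energy solutions satisfying \eqref{exp}.
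\end{thmx}

\begin{rem}
(1) Part (i) covers all Lipschitz domains, and all H\"older domains if $n=3$. For the Lane-Emden equation the threshold is $\frac{n-3}{2(n-2)}$, which also appears to be new.

(2) We do not use the boundary estimate \cite[Proposition 2.4]{CK}, which is stated for $n\ge5$ and is partly verified by computer.
\end{rem}

The proof consists of three results. In the first, $G$ and $\tau_p$ are extended to boundary points as explained in Section \ref{s2}.

\begin{thm}\label{t1}
Let $\Omega$ be any bounded domain and assume \eqref{exp}. Along a subsequence, $M_k\to\infty$, $x_k\to x_0\in\overline\Omega$, and $u_k\to0$ uniformly outside each neighborhood of $x_0$. The point $x_0$ minimizes $\tau_p$ over $\overline\Omega$, and assertions \textnormal{(2)} and \textnormal{(3)} of Theorem \ref{A} hold.
\end{thm}

\begin{thm}\label{t2}
If $\Omega$ is a bounded $C^{0,\gamma}$ domain with $\gamma\ge\gamma_*$, then $x_0\in\Omega$.
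\end{thm}

\begin{thm}\label{t3}
If $0<\gamma<\gamma_*$, there is a bounded $C^{0,\gamma}$ domain for which the only minimum point of $\tau_p$ is the point $0\in\pa\Omega$.
\end{thm}

These results give Theorem \ref{B}. Indeed, assertion (1) follows from minimality if $p\ge\frac n{n-2}$. Otherwise it follows by inserting (3) into the local Pohozaev identity on a small sphere around $x_0$. The limit of that identity is evaluated in \cite[Section 8]{CK} by a purely interior computation.

\subsection{Ideas of the proofs}
The following heuristics explain the value of $\gamma_*$. Let $n\ge4$ and put
\[a=\frac{n-3}\gamma,\qquad b=n-2+\sigma,\]
so that $\gamma\ge\gamma_*$ means $a\le\max\{b,n-1\}$. If $\tau_p$ is finite at $0\in\pa\Omega$, the complement of $\Omega$ is thin there. Near $0$, the function $\tau_p$ then behaves like a smooth function plus $\int|z-x|^{-b}d\mu(z)$, where $\mu$ is the distribution of the capacity of the complement. The H\"older condition forces $\mu$ to have a linear density of at least $cr^a$ at depth $r$ below $0$.

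There are two obstructions to a minimum at $0$. First, the complement is a subgraph, so all scales push the blow-up point upwards, with total force at least $c\sum_j2^{-j(a-b)}$. This is infinite if $a\le b$. Second, if $\sigma<2$, the kernel $|z|^{-b}$ is a Riesz kernel. Its mean value property then excludes a minimum when $a\le n-1$. If $a>\max\{b,n-1\}$, a suitable forest of thin spikes traps the minimum at $0$.

\subsection{Related literature}
For scalar problems, concentration at a minimum of the Robin function was proved by Flucher and Wei \cite{FW}. Flucher, Garroni and M\"uller \cite{FGM} treated a related variational problem in irregular domains. The idea of extending the Robin function to $\overline\Omega$ is theirs, and Theorem \ref{t1} is modeled on their result and on \cite{PR}. Multi-bubble solutions of \eqref{main} in smooth domains are studied in \cite{KP,KM}. Our first obstruction is a quantitative form, for rough boundaries, of the translation identity of Esteban and Lions \cite{EL}. The replacement of small obstacles by a measure is familiar from homogenization \cite{CM}.

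\subsection{Organization of the paper}
Section \ref{s2} contains the potential theory, and Section \ref{s3} the convergence and decay of rescaled solutions. Theorem \ref{t1} is proved in Section \ref{s4}, Theorem \ref{t2} in Sections \ref{s5} and \ref{s6}, and Theorem \ref{t3} in Section \ref{s7}. Two lemmas on $\tau_p$ are proved in the appendix.

\subsection{Notations}
We write $x=(x',x_n)$, $B_r=B(0,r)$ and $F=\R^n\setminus\Omega$. The symbols $\Gamma\mu$, $G\mu$, $H\mu$ denote the integrals of these kernels against a measure or function $\mu$. Functions in $H^1_0$ are extended by zero and taken quasi-continuous. The abbreviation q.e.\ means outside a polar set. The positive constants $c,C$ never depend on $k$.

\section{Green's function and the Robin functions}\label{s2}
\subsection{Green's function}
For a closed set $E$, let $H_E(\cdot,y)$ be the balayage of $\Gamma(\cdot-y)$ onto $E$. This is the smallest nonnegative superharmonic function on $\R^n$ that majorizes $\Gamma(\cdot-y)$ q.e.\ on $E$. Let $P_E$ be the balayage of $1$. We use the following classical facts; see \cite{AG,D}.

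\smallskip\noindent(P1) $H_E$ is symmetric, at most $\Gamma(x-y)$, and harmonic in each variable off $E$. Both $H_E$ and $P_E$ are increasing and subadditive in $E$. We have $H_E(\cdot,y)=\Gamma\omega^E_y$ for a measure $\omega_y^E$ on $E$ of mass $P_E(y)$. If $E$ is compact, then $P_E=\Gamma\mu_E$, where the equilibrium measure $\mu_E$ has mass $\Cp E$.

\smallskip\noindent(P2) If $E$ is thin at $y$, then $\omega_y^E$ does not charge polar sets. Otherwise $\omega^E_y=\delta_y$, and this is the case for q.e.\ $y\in E$.

\smallskip\noindent(P3) (Domination principle.) Let $\mu$ not charge polar sets, which holds if $\Gamma\mu$ is bounded. If the Green potential of $\mu$ in a domain is $\mu$-a.e.\ below a nonnegative superharmonic function, then it is so everywhere in the domain.

\smallskip We put $H=H_F$, $\omega_y=\omega_y^F$ and $G=\Gamma-H$. On $\Omega\times\Omega$ this is the Green's function, and $G(x,\cdot)=0$ for q.e.\ $x\in F$. Formula \eqref{tau} now defines $\tau_p:\R^n\to(0,\infty]$. It is finite in $\Omega$ and infinite outside $\overline\Omega$.

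\subsection{The function $\tau_p$}
Let $c_*=c_n$ if $p\ge\frac n{n-2}$. Otherwise define $c_*$ by $(p+1)\Gamma*\Gamma^p=c_*|\cdot|^{-\sigma}$. We often use
\begin{equation}\label{el}
\max\{t^ph,\,(p+1)(t-h)^ph\}\le t^{p+1}-(t-h)^{p+1}\le(p+1)t^ph,\qquad 0\le h\le t.
\end{equation}

\begin{lem}\label{basic}
$H$ is lower semicontinuous on $\R^n\times\R^n$, and $\tau_p$ is lower semicontinuous on $\R^n$. For $E=F\cap\overline{B(x,r)}$ we have
\begin{equation}\label{thin}
r^{-2}\int_{B(x,r)}H(y,x)\,dy+P_E(x)+r^{2-n}\Cp E\le C\tau_p(x)r^\sigma.
\end{equation}
If $\tau'_p$ is the Robin function of a bounded domain $\Omega'\supset\Omega$ and $x\in\Omega'$, then
\begin{equation}\label{diff}
0\le\tau_p(x)-\tau_p'(x)\le c_*\int_{\Omega'}|z-x|^{-\sigma}d\omega_x(z).
\end{equation}
\end{lem}
\begin{proof}
The mean of $H(\cdot,y)$ over $B(x,r)$ is lower semicontinuous in $y$, and continuous in $x$ uniformly in $y$. It increases to $H(x,y)$ as $r\downarrow0$. This proves the claim for $H$. The claim for $\tau_p$ follows by Fatou's lemma.

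The quantity $c_*\int|z-x|^{-\sigma}d\omega_x$ equals $H(x,x)$ or $(p+1)\int\Gamma(y-x)^pH(y,x)dy$, according to the value of $p$. Hence it increases with $F$, and by \eqref{el} it is at most $(p+1)\tau_p(x)$. This bounds $P_E(x)$, and $P_E(x)\ge c_nr^{2-n}\Cp E$. For the first term in \eqref{thin}, note that the mean of $\Gamma(\cdot-z)$ over $B(x,r)$ is at most $Cr^{\sigma+2-n}|z-x|^{-\sigma}$.

For \eqref{diff} we may assume $\omega_x\ne\delta_x$. By (P3), $\Gamma(\omega_x|_{\R^n\setminus\Omega'})\le H'(\cdot,x)$. Thus $(H-H')(\cdot,x)\le\Gamma(\omega_x|_{\Omega'})$, and we conclude by \eqref{el}.
\end{proof}

The next two lemmas are proved in the appendix.

\begin{lem}\label{smooth}
Let $B_R\subset\Omega_1\subset\Omega_2$, and let $T$ be the Robin function of $\Omega_1$ minus that of $\Omega_2$. We allow $\Omega_2=\R^n$, whose Robin function is $0$. Then $T$ is smooth in $B_{R/2}$, and $|\nabla^jT|\le C(n,p,j)R^{-j}T(0)$ there.
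\end{lem}

When $0\in\overline\Omega$, we denote by $H^R$, $G^R$, $\tau_p^R$ the functions associated with $\Omega\cup B_R$. We put $\kappa=c_nc_*$.

\begin{lem}\label{born}
Given $\Lambda$, there are $\vt_0,C>0$, depending only on $n,p,\Lambda$, such that the following holds for $R^{\sigma/n}\le\vt\le\vt_0$ and $|x|\le R/2$.

\noindent\textnormal{(1)} Let $\mu$ be a measure on $\overline B_{2R}$ with $\Gamma\mu\ge1-\vt$ q.e.\ on $F\cap B_R$ and $\int|z-x|^{-b}d\mu\le\Lambda$. Then
\[\tau_p(x)-\tau^R_p(x)\le(1+C\vt)\,\kappa\int_{B_{(1+2\vt)R}}|z-x|^{-b}d\mu(z).\]

\noindent\textnormal{(2)} Let $\mu$ be a measure on $F\cap B_{(1-\vt)R}$ with $\Gamma\mu\le1+\vt$ in $\R^n$, and let $\tau_p(x)\le\Lambda$. Then
\[\tau_p(x)-\tau^R_p(x)\ge(1-C\vt)\,\kappa\int|z-x|^{-b}d\mu(z).\]
\end{lem}

\begin{lem}\label{ball}
The Robin function $\tau_B$ of $B_1$ satisfies $\tau_B(x)\ge\tau_B(0)+c|x|^2$.
\end{lem}
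\begin{proof}
If $p\ge\frac n{n-2}$, then $\tau_B=c_n(1-|x|^2)^{2-n}$. Otherwise put
\[\Phi(r,w)=c_n^{p+1}\big(r^{2-n}-(r^2+w)^{\frac{2-n}2}\big)^{p+1},\qquad w_x(y)=(1-|x|^2)(1-|y|^2)_+ .\]
The Green's function of $B_1$ satisfies $G(y,x)^{p+1}=\Phi(|y-x|,w_x(y))$. Therefore
\[\tau_B(x)=\int_0^\infty\int_{\{w_x<w\}}\pa_w\Phi(|y-x|,w)\,dy\,dw.\]
The function $\pa_w\Phi$ decreases in $r$, and $\{w_x<w\}$ is $\R^n$ or the complement of a ball centered at $0$. So replacing $|y-x|$ by $|y|$ does not increase the integral. Hence
\[\tau_B(x)-\tau_B(0)\ge\int_{B_1}\big[\Phi(|y|,w_0(y))-\Phi(|y|,w_x(y))\big]dy\ge c|x|^2.\qedhere\]
\end{proof}

\section{Preliminary results on blow-up}\label{s3}
Let $K_k$ be the norm of $G:L^{1+1/q_k}(\Omega)\to L^{p_k+1}(\Omega)$. By Young's inequality this operator is a norm limit of operators with bounded kernels. So it is compact and $K_k$ is attained. A nonnegative maximizer yields, after multiplication by constants, a pair with $u=Gv^{p_k}$ and $v=Gu^{q_k}$. This pair is bounded, by $G\le\Gamma$ and the usual subcritical bootstrap.

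Any solution has energy $(\frac2n-\ep_k)E$, where $E=\int u^{q_k+1}=\int v^{p_k+1}$. It satisfies $E^{\ep_k-2/n}\le K_k$, with equality exactly when $u^{q_k}$ is a maximizer. Thus least energy solutions exist, $u_k^{q_k}$ is a maximizer, and $E_k=\int u_k^{q_k+1}$ satisfies $E_k^{\ep_k-2/n}=K_k$.

We use the following consequence of \cite{L,HV}. The norm of $\Gamma:L^{1+1/q}(\R^n)\to L^{p+1}(\R^n)$ is $K_0=E_0^{-2/n}$. Every nonnegative pair with $\bar U=\Gamma\bar V^p$, $\bar V=\Gamma\bar U^q$ and $\int\bar U^{q+1}=E_0$ is a translate of a dilate of $(U,V)$.

Define
\[U_k(y)=\lambda_k^{-\alpha_k}u_k(x_k+y/\lambda_k),\qquad V_k(y)=\lambda_k^{-\beta_k}v_k(x_k+y/\lambda_k),\]
and $\delta_k=\alpha_k(q_k+1)-n=\beta_k(p_k+1)-n=n^2\ep_k/(2-n\ep_k)$. Then
\begin{equation}\label{sub}
U_k\le\Gamma V_k^{p_k},\qquad V_k\le\Gamma U_k^{q_k},\qquad\int U_k^{q_k+1}=\int V_k^{p_k+1}=\lambda_k^{-\delta_k}E_k.
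\end{equation}

\begin{lem}\label{conv}
We have $\lambda_k\to\infty$ and $\lambda_k^{\delta_k}\to1$. The functions $U_k,V_k$ are uniformly bounded, and $U_k^{q_k+1}\to U^{q+1}$, $V_k^{p_k+1}\to V^{p+1}$ in $L^1(\R^n)$.
\end{lem}
\begin{proof}
Test $K_k$ with $0\le\varphi\in C_c^\infty(\Omega)$, let $k\to\infty$, and then shrink $\varphi$ to an interior point. This gives $\liminf K_k\ge K_0$, so $\limsup E_k\le E_0$.

Let $\bar\lambda_k=\max\{\|u_k\|_\infty^{1/\alpha_k},\|v_k\|_\infty^{1/\beta_k}\}$. Since $M_k\le CM_k^{p_kq_k}$, we have $\bar\lambda_k\ge c$. Rescale by $\bar\lambda_k$ around a suitable point to get $\bar U_k,\bar V_k\le1$ with $\bar U_k(0)+\bar V_k(0)\ge\frac12$. These functions satisfy the analogue of \eqref{sub}. They are bounded in $H^1_{\rm loc}(\R^n)$ by Caccioppoli's inequality, so a subsequence converges a.e.\ to some $(\bar U,\bar V)$.

Since $(n-2)(p+1)>n$ and $q\ge p$, H\"older's inequality controls the tails of the potentials in \eqref{sub}, which therefore converge locally uniformly. Hence $\bar U\le\Gamma\bar V^p$ and $\bar V\le\Gamma\bar U^q$, and neither function is zero. The numbers $s=\int\bar U^{q+1}/E_0$ and $t=\int\bar V^{p+1}/E_0$ lie in $(0,1]$. By the definition of $K_0$ and duality,
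\[t^{\frac1{p+1}}\le s^{\frac q{q+1}},\qquad s^{\frac1{q+1}}\le t^{\frac p{p+1}}.\]
As $pq>1$, we get $s=t=1$, and equality holds everywhere. So $(\bar U,\bar V)$ is a translate of a dilate of $(U,V)$, $\bar\lambda_k^{\delta_k}\to1$, and the energy densities converge in $L^1$. Also $\bar\lambda_k\to\infty$, because $\bar U>0$ in $\R^n$.

The $L^1$ convergence implies that $\Gamma\bar V_k^{p_k}\to\bar U$ uniformly in $\R^n$. Hence $\sup\bar U_k\to\max\bar U$, and almost maximum points of $\bar U_k$ converge to the maximum point of $\bar U$. Changing the center and the scale accordingly proves the lemma.
\end{proof}

\begin{prop}\label{decay}
We have $U_k^{q_k}(y)\le C(1+|y|)^{-n-1}$.
\end{prop}
\begin{proof}
\textbf{Step 1.} Let $Z_k=\max\{U_k^{1/\alpha_k},V_k^{1/\beta_k}\}$. We claim that for each $\eta>0$ there is $R\ge1$ with $\sup_y(|y|-R)_+Z_k(y)\le\eta$ for large $k$. We use a doubling argument as in \cite{PQS}.

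If the claim fails, then along a subsequence there are $R_k\to\infty$ for which the supremum exceeds $\eta$. Choose $y_k$ where half of the supremum is reached, and put $z_k=Z_k(y_k)\ge c/\lambda_k$. The ball $B(y_k,\eta/(4z_k))$ lies outside $B_{R_k}$, and $Z_k\le4z_k$ on it. Suppose that $U_k(y_k)=z_k^{\alpha_k}$; the other case is symmetric. On this ball the zero extension satisfies $-\Delta U_k\le Cz_k^{\alpha_k+2}$. So for a small fixed $r$, the mean of $U_k$ over $B(y_k,r/z_k)$ is at least $z_k^{\alpha_k}/2$. Therefore
\[\int_{|y|>R_k}U_k^{q_k+1}\ge cz_k^{\delta_k}\ge c,\]
contrary to Lemma \ref{conv}.

\step{Step 2.} We have $q\sigma\ge n+2$. So we can fix $\theta$ with $\frac2p<\theta<\min\{\frac np,n-2\}$ and $q(\theta p-2)>n+1$. Let $S_k=\sup(1+|y|)^\theta V_k<\infty$. By \eqref{sub},
\begin{equation}\label{Uk}
U_k\le CS_k^{p_k}(1+|y|)^{2-\theta p_k}.
\end{equation}
As in \cite{CK}, write $U_k^{q_k}=U_k^{q_k-1/p_k}U_k^{1/p_k}$. Since $\alpha_k(q_k-1/p_k)=2+2/p_k$, Step 1 and \eqref{Uk} give $U_k^{q_k}\le C\eta^{q_k-1/p_k}S_k|y|^{-\theta-2}$ for $|y|\ge2R$. Then \eqref{sub} yields $S_k\le C(R)+C\eta^{q_k-1/p_k}S_k$. For small $\eta$ this bounds $S_k$, and \eqref{Uk} finishes the proof.
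\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}
We first measure the effect of the boundary on a concentrating density.

\begin{lem}\label{defect}
Let $0\le g_k\le C(1+|y|)^{-n-1}$, $g_k\to U^q$ in $L^1$, $\ell_k\to\infty$ and $\xi_k\to\xi$. Put $f_k=\ell_k^ng_k(\ell_k(\cdot-\xi_k))$ and
\[J_k=\int_{\R^n}\big[(\Gamma f_k)^{p_k+1}-(Gf_k)^{p_k+1}\big]dx.\]
Then $\liminf J_k/N_k(\ell_k)\ge(p+1)A\tau_p(\xi)$. If $g_k$ is radial and $\xi_k=\xi$, then also $\limsup J_k/N_k(\ell_k)\le(p+1)A\tau_p(\xi)$.
\end{lem}
\begin{proof}
Splitting the convolution at distance $\eta(1+|y|)$ from $y$ gives
\[(1+|y|)^{n-2}|\Gamma g_k-V|(y)\le C\eta^2+C\eta^{2-n}\|g_k-U^q\|_1.\]
Thus $\Gamma g_k/V\to1$ uniformly. Write $\Phi_k=\Gamma f_k$, $h_k=Hf_k$, $A_k=\int g_k$ and $N_k=N_k(\ell_k)$. Then $\Phi_k\to A\Gamma(\cdot-\xi)$ off $\xi$, and $\liminf h_k\ge AH(\cdot,\xi)$ by lower semicontinuity. In the radial case, superharmonicity gives
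\begin{equation}\label{rad}
\Phi_k\le A_k\Gamma(\cdot-\xi),\qquad h_k\le A_kH(\cdot,\xi).
\end{equation}

\step{Case 1: $p<\frac n{n-2}$.} The expression $t^{p_k+1}-(t-h)_+^{p_k+1}$ increases in both $t$ and $h$. So the lower bound follows from Fatou's lemma, and \eqref{rad} gives $J_k\le A_k^{p_k+1}\tau_{p_k}(\xi)$. If $\tau_p(\xi)<\infty$, then $\tau_{p_k}(\xi)\to\tau_p(\xi)$ by \eqref{el} and dominated convergence, because $p_k\le p$.

\step{Case 2: $p\ge\frac n{n-2}$.} By Fatou's lemma $N_k\to\infty$. Since $\Phi_k$ is bounded away from $\xi$,
\begin{equation}\label{Nk}
\int_{B(\xi,r)}\Phi_k^{p_k}=(1+o(1))N_k\quad\text{for each }r>0.
\end{equation}
Let $0<t<A\tau_p(\xi)$. By Lemma \ref{basic}, $h_k\ge t$ on some ball $B(\xi,r)$ for large $k$. Hence
\[J_k\ge(p_k+1)\,t\int_{B(\xi,r)}(\Phi_k-t)^{p_k}=((p+1)t+o(1))N_k.\]
In the radial case, \eqref{el} and \eqref{rad} give $J_k\le(p_k+1)A_k\int_{B(\xi,1)}\Phi_k^{p_k}H(\cdot,\xi)+C$. The function $\Phi_k$ is radial about $\xi$, and the spherical means of $H(\cdot,\xi)$ are at most $\tau_p(\xi)$. The upper bound follows.
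\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $x_k\to x_0$. Define $f_k$, $J_k$, $\Phi_k$, $h_k$, $N_k$ as above with $g_k=U_k^{q_k}$, $\ell_k=\lambda_k$ and $\xi_k=x_k$. Then
\begin{equation}\label{fk}
M_ku_k^{q_k}=\lambda_k^{\delta_k}f_k,\qquad M_kv_k=\lambda_k^{\delta_k}Gf_k.
\end{equation}
By Proposition \ref{decay}, $f_k\to0$ uniformly away from $x_0$. Hence so does $u_k$.

\step{Step 1: location and rate.} Put $I_k=\int(\Gamma g_k)^{p_k+1}$, so that $I_k\to E_0$. Since $f_k$ is a maximizer, scaling gives
\[\big(K_k\|g_k\|_{1+1/q_k}\big)^{p_k+1}=\lambda_k^{-n\ep_k(p_k+1)}\big(I_k-\lambda_k^{2-(n-2)p_k}J_k\big).\]
Let $\xi$ be a minimum point of $\tau_p$, let $m=\tau_p(\xi)$, and fix $t>0$. We test $K_k$ with the symmetric decreasing rearrangement $g_k^*$, centered at $\xi$ and scaled by $t\lambda_k$. This is allowed, since $G$ ignores the values of a function outside $\Omega$. The sequence $g_k^*$ satisfies the hypotheses of Lemma \ref{defect}; call the corresponding integrals $J_k^*$. By the Riesz rearrangement inequality, $\int(\Gamma g_k^*)^{p_k+1}\ge I_k$. Therefore
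\begin{equation}\label{cmp}
I_k-\lambda_k^{2-(n-2)p_k}J_k\ge t^{-n\ep_k(p_k+1)}\big(I_k-(t\lambda_k)^{2-(n-2)p_k}J_k^*\big).
\end{equation}

Let $\Theta_k(\ell)=\ell^{2-(n-2)p_k}N_k(\ell)$. Then $\Theta_k(\lambda_k)\to0$ and $\Theta_k(t\lambda_k)/\Theta_k(\lambda_k)\to t^{-\sigma}$. For $p\ge\frac n{n-2}$ the latter follows from $\Theta_k(\ell)=\ell^{2-n}\int_{B_\ell}V^{p_k}$ and $N_k\to\infty$. Let $L\in[0,\infty]$ be a limit point of $nE_0\ep_k/(A\Theta_k(\lambda_k))$. Taking logarithms in \eqref{cmp} and using Lemma \ref{defect}, we obtain
\[\tau_p(x_0)\le mt^{-\sigma}+L\log t\qquad\text{for all }t>0.\]
Any $t<1$ shows that $L<\infty$. The choice $t=1$ gives $\tau_p(x_0)=m$, and also $J_k\le CN_k$. The right-hand side is then minimal at $t=1$, so $L=\sigma m$. This is assertion (2).

\step{Step 2: a convergence criterion.} Let $\varphi_k\ge0$ be bounded functions on $\Omega$. Suppose that they converge weakly to $\delta_{x_0}$, tend to $0$ uniformly away from $x_0$, and satisfy
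\begin{equation}\label{tight}
\limsup_k\inf_{B(x_0,r)}H\varphi_k\le Cr^{\sigma+2-n}\quad\text{for small }r.
\end{equation}
We claim that $G\varphi_k\to G(\cdot,x_0)$ in $C^1_{\rm loc}(\Omega\setminus\{x_0\})$.

Take $x_0=0$ and $x\in\Omega\setminus\{0\}$. By interior estimates and lower semicontinuity, it suffices to prove $\limsup H\varphi_k(x)\le H(x,0)$. Write $H\varphi_k=\Gamma\omega_k$ with $\omega_k$ carried by $F$. By \eqref{tight}, $\limsup\omega_k(B_r)\le Cr^\sigma$. By (P3), $\Gamma(\omega_k|_{F\setminus B_r})\le H^r\varphi_k$. Since $H^r(x,\cdot)$ is continuous at $0$, we have $H^r\varphi_k(x)\to H^r(x,0)\le H(x,0)$. Letting $r\to0$ proves the claim.

\step{Step 3: the profiles.} By \eqref{el}, $\int\Phi_k^{p_k}h_k\le J_k\le CN_k$. On the other hand, $\liminf N_k^{-1}\int_{B(x_0,r)}\Phi_k^{p_k}\ge cr^{n-2-\sigma}$. So Step 2 applies to $f_k/A$, and $M_kv_k\to AG(\cdot,x_0)$ by \eqref{fk}. Next, $M_k^{p_k}u_k=(1+o(1))G[(Gf_k)^{p_k}]$. If $p<\frac n{n-2}$, the bound $Gf_k\le C\Gamma(\cdot-x_k)$ lets us pass to the limit.

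If $p\ge\frac n{n-2}$, put $\varphi_k=(Gf_k)^{p_k}/N_k$. For any $T>0$,
\[0\le\Phi_k^{p_k}-(Gf_k)^{p_k}\le p_k\big(T^{p_k}+T^{-1}\Phi_k^{p_k}h_k\big).\]
With \eqref{Nk} this shows that $\varphi_k\rightharpoonup\delta_{x_0}$. Moreover $\int f_kH\varphi_k=\int\varphi_kh_k\le C$, which gives \eqref{tight}. Step 2 completes the proof of (3).
\end{proof}

\section{Proof of Theorem \ref{t2} (Case 1: $n=3$ or $p\ge\frac3{n-2}$)}\label{s5}
In this section and the next we suppose that $x_0=0\in\pa\Omega$, and derive a contradiction. We may assume
\[\Omega\cap B_{r_0}=\{x\in B_{r_0}:x_n>f(x')\},\qquad f(0)=0,\qquad |f(x')-f(y')|\le L|x'-y'|^\gamma.\]
For small $r$, the set $F$ contains a vertical cylinder of radius $cr^{1/\gamma}$ between the depths $r/2$ and $2r$.

If $n=3$, this gives $\Cp(F\cap\overline B_r)\ge cr/|\log r|$. That contradicts \eqref{thin}, since $\tau_p(0)<\infty$.

Now let $n\ge4$. We may assume $\gamma=\gamma_*<1$. In the present case $\sigma\ge1$, so $a=b$. Put $u=M_k^{p_k}u_k/N_k(\lambda_k)$ and $v=M_kv_k$. Let $\omega\ge0$ be the restriction to $F$ of the measure $\Delta u$. For $t>0$ write $\zeta_{\pm t}=\zeta(\cdot\pm te_n)$. Fix $0\le\chi\in C_c^\infty(B_{r_0/2})$ with $\chi=1$ on $B_{r_0/4}$.

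\step{Step 1: an upper bound for the force.} We claim that
\begin{equation}\label{force}
\lim_{t\downarrow0}\frac1t\int\chi v_t\,d\omega\le C.
\end{equation}
We have $v=0$ q.e.\ on $F$, and $\chi u_{-t}\in H^1_0(\Omega)$. Therefore
\begin{align*}
\int\chi v_t\,d\omega&=\int_\Omega\chi(v_t-v)(-\Delta u)-\int\nabla u\cdot\nabla\big(\chi(v_t-v)\big),\\
0&=\int_\Omega\chi(u-u_{-t})(-\Delta v)-\int\nabla v\cdot\nabla\big(\chi(u-u_{-t})\big).
\end{align*}
Add these identities, and use
\[\int\chi\,(\nabla u\cdot\nabla v_t-\nabla v\cdot\nabla u_{-t})=\int(\chi-\chi_t)\nabla u\cdot\nabla v_t.\]
Divide by $t$ and let $t\downarrow0$. By the equations, the terms with Laplacians converge to
\[\int_\Omega\pa_n\chi\Big(\frac{v\Delta u}{p_k+1}+\frac{u\Delta v}{q_k+1}\Big).\]
The limit of the other terms is bounded by $C\int|\nabla\chi||\nabla u||\nabla v|$. By Section \ref{s4}, the functions $u$, $v$, $\Delta u$, $\Delta v$ are bounded in $\Omega\setminus B_{r_0/8}$, uniformly in $k$. Caccioppoli's inequality now gives \eqref{force}.

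\step{Step 2: a set where $u$ and $v$ are large.} Let $\eta=\eta(n)>0$ be small. For $\delta<r_0$ put $F_1=\{|x'|\le\delta,\ x_n\le f(x')\}$ and $P=P_{F_1}$. Since $F_1-se_n\subset F_1$ for $s>0$, the function $P$ is nonincreasing in $x_n$.

Split $F_1$ along $\pa B_\rho$, with $\delta<\rho<r_0$. By \eqref{thin} and subadditivity, $P(0)\le C\rho^\sigma+C(\delta/\rho)^{n-3}$. So we can fix $\delta$ with $P(0)\le\eta$. The set $\mathcal G=\{y\in\Omega:P(y)\le2^{-n-1}\}$ is stable under upward translations near $0$. By superharmonicity, $|B_r\setminus\mathcal G|\le2^{n+1}\eta|B_r|$ for $r<\delta$.

Let $y,z\in B_{\delta/2}$. Each point of $F_1$ is at distance at least $|y-z|/2$ from $y$ or from $z$. So (P1) gives
\[H(y,z)\le C\delta^{2-n}+2^{n-2}\Gamma(y-z)\big(P(y)+P(z)\big).\]
Hence $G(y,z)\ge\frac12\Gamma(y-z)$ for $y,z\in\mathcal G\cup\{0\}$ near $0$. If $p<\frac n{n-2}$, integration over $z\in\mathcal G\cap B_{|y|}$ also gives $\wtg(y,0)\ge c|y|^{-\sigma}$ for such $y$. By assertion (3), there are $r_1,c>0$ with the following property. On each compact subset of $\mathcal G\cap B_{r_1}$,
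\begin{equation}\label{low}
u\ge c|y|^{-\sigma},\qquad v\ge c|y|^{2-n}\qquad\text{for large }k.
\end{equation}

\step{Step 3: the force at one scale.} For small $r$, choose a compact set $S\subset\mathcal G\cap B(3re_1,r)$ with $|S|\ge\frac12|B_r|$, and put $\psi=r^{-2}1_S$. The open sets $\Omega_s=(\Omega-se_n)\cap B_{8r}$ increase with $s\in[0,2r]$. Let $W^s\in H_0^1(\Omega_s)$ solve $-\Delta W^s=\psi$, so that $0\le W^s\le C$. Put $Q(s)=\int\psi W^s$. For $s<s'$,
\begin{equation}\label{Q}
Q(s')-Q(s)=\int|\nabla(W^{s'}-W^s)|^2=\int_{F-se_n}W^{s'}\,d(\Delta W^s).
\end{equation}

Let $\nu$ be the average over $h\in[r,2r]$ of the normalized Lebesgue measures on the balls $B(-he_n,(r/2L)^{1/\gamma})$. It is carried by $F\cap B_{3r}$, and $\Gamma\nu\le Cr^{-1-a}$. Comparison with the Green potential of $\psi$ in $B_{8r}$ gives
\[W^{2r}\ge c(n)-C(n)P(\cdot+2re_n)\quad\text{a.e.\ in }B_{3r}.\]
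Since $P$ is superharmonic and monotone, $\int P(\cdot+2re_n)d\nu\le P(0)\le\eta$. As $W^0=0$ on $F$, we get for small $\eta$
\[c\le\Big(\int(W^{2r}-W^0)d\nu\Big)^2\le Cr^{-1-a}\int|\nabla(W^{2r}-W^0)|^2.\]
Thus $Q(2r)-Q(0)\ge cr^{a+1}$.

If $2r/t$ is an integer, it follows that $Q(s+t)-Q(s)\ge ctr^a$ for some $s\in[0,2r-t]$. Put $W=W^s(\cdot-se_n)$ and $\widehat W=W^{s+t}(\cdot-(s+t)e_n)$. These functions belong to $H^1_0(\Omega\cap B_{10r})$, and \eqref{Q} gives
\begin{equation}\label{one}
\int_F\widehat W(\cdot+te_n)\,d(\Delta W)\ge ctr^a.
\end{equation}
Both are subharmonic in $\Omega$ outside $S+[0,2r]e_n$. This is a compact subset of $\mathcal G$ that does not depend on $t$.

\step{Step 4: summation over scales.} Apply Step 3 to $J$ distinct small dyadic radii $r_j$ and a dyadic $t\le\min r_j$. We obtain functions $W_j$ and $\widehat W_j$. Their supports show that
\[\sum_jr_j^{-\sigma}W_j\le C|y|^{-\sigma},\qquad r_j^{2-n}\widehat W_j\le C|y|^{2-n}.\]
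Take $k$ large, depending on $J$ but not on $t$. By \eqref{low} and the weak maximum principle,
\[\sum_jr_j^{-\sigma}W_j\le Cu,\qquad r_j^{2-n}\widehat W_j\le Cv,\]
with $C$ independent of $J$.

If $0\le Z\in H^1$ and $\Delta Z$ is a measure, then $\Delta Z\ge0$ on $\{Z=0\}$. This form of Kato's inequality (see \cite{BP}) follows by testing with $\zeta(1-Z/h)_+$, where $\zeta\ge0$, and letting $h\downarrow0$. Hence $\sum_jr_j^{-\sigma}(\Delta W_j)|_F\le C\omega$. With \eqref{one} we conclude that
\[\frac1t\int\chi v_t\,d\omega\ge c\sum_jr_j^{a-b}=cJ.\]
For large $J$ this contradicts \eqref{force}.\qed

\section{Proof of Theorem \ref{t2} (Case 2: $n\ge4$ and $p<\frac3{n-2}$)}\label{s6}
Now $\sigma<1$, and we may assume $a=n-1$. Put $s=2-\sigma$, so that $b=n-s$. We show that $0$ cannot be a minimum point of $\tau_p$.

\step{Step 1: the capacity distribution.} By \eqref{thin}, we can fix $E=F\cap\overline B_{r_2}$ with $P_E(0)\le\frac12$. Let $\mu=\mu_E/(1-P_E(0))$. Then $\Gamma\mu\le1+\Gamma\mu(0)$, with equality q.e.\ on $E$. Also $\mu(\overline B_t)\le2\Cp(F\cap\overline B_t)\le Ct^b$. Since $\sigma<1$, this bound gives
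\[|\Gamma(\mu|_{\R^n\setminus B_{2R}})-\Gamma\mu(0)|\le CR^\sigma\quad\text{on }B_R.\]
Therefore, for small $R$,
\begin{equation}\label{loc}
\Gamma(\mu|_{B_{2R}})\ge1-CR^\sigma\ \text{ q.e.\ on }F\cap B_R,\qquad\Gamma(\mu|_{B_R})\le1+CR^\sigma\ \text{ in }\R^n.
\end{equation}
So both parts of Lemma \ref{born} apply to restrictions of $\mu$. In particular, $d(t)=\int_{B_t}|z|^{-b}d\mu$ is positive and bounded, and $\tau_p(0)-\tau_p^t(0)\le Cd(2t)$ for all $t>0$.

Put $D(r)=\sup_{t\ge r}t^{-s}d(t)$. Apply Lemma \ref{smooth} to each term of $\tau_p^R=\sum_{i\ge0}(\tau_p^{2^iR}-\tau_p^{2^{i+1}R})$. This yields
\begin{equation}\label{hess}
|\nabla^2\tau_p^R|\le CD(R)R^{s-2}\quad\text{in }B_{R/2}.
\end{equation}

\step{Step 2: a consequence of minimality.} Define
\[\Psi(x)=\int\big(|z-x|^{-b}+|z+x|^{-b}-2|z|^{-b}\big)d\mu(z)\ \ge\ -2d(\infty).\]
We claim that for some $\delta>0$ and all small $\rho$,
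\begin{equation}\label{Psi}
\Psi(x)\ge-CD(\rho)\rho^{s+\delta}\quad\text{for }|x|\le\rho.
\end{equation}
Let $R_0=\rho^{2/(2+\sigma/n)}$, which is much larger than $\rho$, and let $\vt=(2R_0)^{\sigma/n}$. By the pigeonhole principle there is $R\in[R_0,2R_0]$ with
\[d((1+2\vt)R)-d((1-\vt)R)\le C\vt\,d(4R_0).\]
We may assume $\int|z\pm x|^{-b}d\mu\le2d(\infty)$ for both signs, since otherwise $\Psi(x)\ge0$.

Now use $\tau_p(x)+\tau_p(-x)\ge2\tau_p(0)$ and \eqref{hess}. Apply Lemma \ref{born}(1) at $\pm x$ and Lemma \ref{born}(2) at $0$. We obtain
\[\int_{B_{(1+2\vt)R}}\big(|z-x|^{-b}+|z+x|^{-b}\big)d\mu\ge2d((1-\vt)R)-C\vt\,d(R)-CD(R)\rho^2R^{s-2}.\]
The region $|z|\ge(1+2\vt)R$ contributes at most $CD(R)\rho^2R^{s-2}$ to $|\Psi(x)|$. Hence
\[\Psi(x)\ge-CD(\rho)\big(R^{s+\sigma/n}+\rho^2R^{s-2}\big).\]
This is \eqref{Psi}, by the choice of $R_0$ and because $s<2$.

\step{Step 3: averaging.} Let $\phi_r$ be the probability density proportional to $(r^2+|x|^2)^{-(n+s)/2}$. It satisfies the classical identity $|\cdot|^{-b}*\phi_r=(r^2+|\cdot|^2)^{-b/2}$; see \cite{L}. Therefore $\int\Psi\phi_r\le-c\,d(r)$. By \eqref{Psi}, for $r\le r_3$ with $r_3$ small,
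\[c\,r^{-s}d(r)+r^{-s}\int\Psi_+\phi_r\le r^{-s}\int\Psi_-\phi_r\le Cr_3^\delta D(r)+C(r_3).\]
Fix $r_3$ so small that the term with $D$ can be absorbed after taking the supremum over radii. It follows that $D$ is bounded. Letting $r\to0$, we then get
\begin{equation}\label{dini}
\int\Psi_+(x)|x|^{-n-s}dx<\infty.
\end{equation}

\step{Step 4: the cusp below $0$.} Fix a small $\iota>0$, and let $z_r=-re_n$. For small $r$, the set $F\cap B(z_r,\iota r)$ contains a cylinder of length $\iota r$ and radius $cr^{1/\gamma}$. So its capacity is at least $c\iota r^{1+a}=c\iota r^n$.

By \eqref{loc} and $\mu(B_{4r})\le Cr^b$, the potential of $\mu|_{B(z_r,2\iota r)}$ is at least $\frac12$ q.e.\ on this set. Hence $\mu(B(z_r,2\iota r))\ge c\iota r^n$. Since $D$ is bounded, for $x\in B(z_r,\iota r)$ we get
\[\Psi(x)\ge c\iota^{1-b}r^s-2d(4r)-Cr^2\int_{|z|\ge4r}|z|^{-b-2}d\mu\ge(c\iota^{1-b}-C)r^s.\]
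For small $\iota$ this is at least $r^s$. Summing over dyadic $r$ contradicts \eqref{dini}.\qed

\section{Proof of Theorem \ref{t3}}\label{s7}
Here $n\ge4$ and $a>\max\{b,n-1\}$. Fix $\theta$ with $\max\{b,n-1\}<\theta<\min\{a,b+1\}$, and put
\[s=\theta+1-n>0,\qquad \nu=\theta+1-b\in(1,2).\]

\subsection{A model measure}
Let $\mu_1=|z'|^sdz$. Let $\mu_2$ be the measure on the negative $z_n$-axis whose density at depth $t$ is $\sum_{j\in\mathbb Z,\,2^{-j}\le t}2^{-j\theta}$. For $i=1,2$, define
\[\Psi_i(x)=\int\big(|z-x|^{-b}-|z|^{-b}-b|z|^{-b-2}z\cdot x\big)d\mu_i(z).\]
The masses $\mu_i(B_t)$ are of order $t^{b+\nu}$, and $1<\nu<2$. So the negative part of the integrand is integrable, and $\Psi_i:\R^n\setminus\{0\}\to(-\infty,\infty]$ is lower semicontinuous.

\begin{lem}\label{model}
For some $\varsigma>0$ we have $\Psi_1+\varsigma\Psi_2>0$ on $\{\frac12\le|x|\le1\}$.
\end{lem}
\begin{proof}
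Integrating first in $z_n$, we find that $\Psi_1=0$ on the axis. Off the axis,
\[\Psi_1(x)=C|x'|^\nu\int_0^\infty\big(m(t)-t^{1-b}\big)t^{n-2+s}dt,\]
where $m(t)$ is the mean of $|\cdot-e_1|^{1-b}$ over the sphere of radius $t$ in $\R^{n-1}$. If $\sigma\ge2$, the integral is $+\infty$.

Let $\sigma<2$. The kernel is strictly subharmonic off its pole, so $m$ increases on $[0,1)$ from $m(0)=1$. Also $m(t)=t^{1-b}m(1/t)$. Hence $m(t)-t^{1-b}$ changes sign exactly once, from negative to positive, at some $t_0$.

With $s$ replaced by $0$ the integral vanishes. Indeed, $x'\mapsto\int_{|z'|<1}|z'-x'|^{1-b}dz'$ is smooth and even near $0$, so scaling gives
\[\int_{|z'|<T}\big(|z'-e_1|^{1-b}-|z'|^{1-b}\big)dz'=O(T^{-\sigma}).\]
We may therefore replace $t^s$ by $t^s-t_0^s$, which shows that the integral is positive.

Thus $\Psi_1>0$ off the axis. On the positive half-axis $\Psi_2>0$, by the strict convexity of $t^{-b}$. On the negative half-axis $\Psi_2=+\infty$. By lower semicontinuity, $\Psi_2$ is positive near the axis and bounded below on the annulus. So any small $\varsigma$ works.
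\end{proof}

We set $\mu_\infty=\mu_1+\varsigma\mu_2$.

\subsection{The domain}
We discretize $\mu_\infty$ by half-lines $\{z_i\}\times(-\infty,h_i]$ with weights $w_i$. Fix a large $j_0$. For $j\ge j_0$, generation $j$ consists of the following half-lines.
\begin{itemize}
\item Divide the shell $\{z'\in\R^{n-1}:2^{-j-1}<\max_l|z'_l|\le2^{-j}\}$ into cubes $Q$ of side $2^{-j-1}/j$. For each cube, let $z_i$ be its center, $h_i=j2^{-j}$ and $w_i=\int_Q|z'|^sdz'$.
\item Add two half-lines with $z_i=\pm j^{-1}2^{-j}e_1$, $h_i=-2^{-j}$ and $w_i=\varsigma2^{-j\theta}/2$.
\end{itemize}
Generation $j$ has at most $Cj^{n-1}$ members, of total weight at most $C2^{-j\theta}$. Each of its points $z_i$ is at distance at least $cj^{-2}2^{-j}$ from all the other points $z_{i'}$.

For small $\eta>0$, define $\varrho_i$ by $(n-3)|\mathbb S^{n-2}|\varrho_i^{n-3}=\eta w_i$, and put
\[f(x')=\sup_i\big\{h_i-\eta^{-2/a}(|x'-z_i|-\varrho_i)_+^\gamma\big\},\qquad\Sigma=\{x_n\le f(x')\}.\]
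Then $f$ is even, $f\in C^{0,\gamma}$ and $f(0)=0$. The set $\Sigma$ is the union of the subgraphs $\Sigma_i$ of the individual functions and of $\Sigma_\infty=\{x_n\le-\eta^{-2/a}|x'|^\gamma\}$. For $|l|\le\frac14$, the set
\[\Omega=B(le_n,1)\setminus\Sigma\]
is a $C^{0,\gamma}$ domain with $0\in\pa\Omega$. Below, constants do not depend on $\eta$ or $l$.

Spread mass $\eta w_i$ per unit length uniformly over the surface $\{|x'-z_i|=\varrho_i,\ x_n\le h_i\}$. Let $\mu$ be the sum of these measures. If $\rho\to0$ through powers of $2$, then
\begin{equation}\label{vague}
\eta^{-1}\rho^{-\theta-1}\mu(\rho\,\cdot)\to\mu_\infty\quad\text{vaguely},
\end{equation}
however $\eta$ varies. Indeed, at the scale of each shell the mesh tends to $0$ and the heights tend to $\infty$, while the additional half-lines approach the axis.

\begin{lem}\label{capa}
We have $\Gamma\mu\le1+C\eta$, and $\mu(B_t)+\Cp(\Sigma\cap\overline B_t)\le C\eta t^{\theta+1}$ for $t\le2$. For fixed $\vt\in(0,1)$, the compact sets
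\[E_t=\{x\in\Sigma:t/2\le|x|\le t,\ \Gamma(\mu|_{B_{2t}})(x)\le1-\vt\}\]
satisfy $\Cp E_t=o(\eta t^{\theta+1})$ as $t\to0$, uniformly in $\eta$.
\end{lem}
\begin{proof}
The full cylinder extending the $i$-th surface has potential $\min\{1,(\varrho_i/|x'-z_i|)^{n-3}\}$. On the $i$-th surface, all the other surfaces together contribute at most $C\eta\sum_j2^{-j\theta}(j^{-2}2^{-j})^{3-n}\le C\eta$. By (P3), $\Gamma\mu\le1+C\eta$.

Let $\ell=2+|\log t|$, and define $\varrho$ by $\varrho^{n-3}=C\eta^2(\ell t)^a$ with $C$ large. The set $\Sigma_i$ meets $\overline B_t$ only if its generation satisfies $2^{-j}\le Ct$. In that case $\Sigma_i\cap\overline B_t\subset\{|x'-z_i|\le\varrho_i+\varrho\}$. These indices have total weight at most $Ct^\theta$, which bounds $\mu(B_t)$.

Choose $J\le C(\ell+|\log\eta|)$ with $2^{-J}\le\varrho$. Inside $\overline B_t$, the set $\Sigma_\infty$ and all generations $j>J$ lie in $\{|x'|\le C\varrho\}$. The generations $j\le J$ have at most $CJ^n$ members. The part of a cylinder of radius $r$ inside $\overline B_t$ has capacity at most $Ctr^{n-3}$, and
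\begin{equation}\label{light}
J^n\varrho^{n-3}\le C\eta\,\ell^{n+a}t^a=o(\eta t^\theta).
\end{equation}
Subadditivity now gives the bound for $\Cp(\Sigma\cap\overline B_t)$.

For $E_t$, fix $\iota>0$ small in terms of $\vt$. By \eqref{light}, we may discard $\Sigma_\infty$, the generations $j>J$, and all indices with $\varrho_i\le\varrho/\iota$. For the remaining indices, $\varrho<\iota\varrho_i$ and $\varrho_i=o(t)$. The part of the $i$-th surface in $B_{2t}$ then has potential greater than $1-\vt$ on $\Sigma_i\cap\overline B_t$, except in the ball of radius $\varrho_i/\iota$ about $(z_i,h_i)$. These balls have total capacity at most $C(\iota)\eta t^\theta\max\varrho_i=o(\eta t^{\theta+1})$.
\end{proof}

\subsection{Location of the minimum}
By Lemma \ref{capa} and Wiener's criterion, $F$ is thin at $0$. For $t\le2$, the $\omega_0$-measure of $\Sigma\cap\{t/2\le|z|\le t\}$ is at most $Ct^{2-n}\Cp(\Sigma\cap\overline B_t)$. So \eqref{diff} gives
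\begin{equation}\label{small}
0\le\tau_p(0)-\tau_B(-le_n)\le C\eta,\qquad0\le\tau_p(0)-\tau^t_p(0)\le C\eta t^\nu\quad(t\le\tfrac12).
\end{equation}
Apply Lemma \ref{smooth} to dyadic differences, and recall that $1<\nu<2$. For dyadic $R\le\frac12$ we get
\begin{equation}\label{der}
|\nabla(\tau_p^{R/2}-\tau_p^R)(0)|\le C\eta R^{\nu-1},\qquad\big|\nabla^2\big(\tau_p^R-\tau_B(\cdot-le_n)\big)\big|\le C\eta R^{\nu-2}\ \text{ in }B_{R/2}.
\end{equation}

\step{Step 1: the choice of $l$.} By \eqref{der}, the limit $g(l)=\lim\nabla\tau^R_p(0)$ along dyadic $R\to0$ exists, uniformly in $l$. Similarly, $g(l)=\nabla\tau_B(-le_n)+O(\eta)$. By symmetry, $g(l)$ is parallel to $e_n$.

The function $g$ is continuous. To see this, let $|x|\le R/2$ and compare two parameters $l,l'$. The Green's function of $B(l'e_n,1)$ with pole $x$ is at most $C|l-l'|$ outside $B(le_n,1)$. By the minimality of balayage, $H^R(\cdot,x)$ changes by at most $C|l-l'|$. So $\tau_p^R(x)$ is continuous in $l$, and by \eqref{der} so is $\nabla\tau^R_p(0)$.

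By Lemmas \ref{smooth} and \ref{ball}, $\nabla^2\tau_B(0)$ is positive definite. For small $\eta$ we can therefore fix $l=O(\eta)$ with $g(l)=0$.

\step{Step 2: blow-up at $0$.} Let $\eta\to0$, and let $\rho\to0$ through powers of $2$. Write $\tau^0_p=\tau_p$. Let $0\le T_1<T_2$ and $|y|\le T_1/2$. We claim that
\begin{equation}\label{shell}
\eta^{-1}\rho^{-\nu}\big(\tau_p^{T_1\rho}-\tau_p^{T_2\rho}\big)(\rho y)\to\kappa\int_{T_1<|z|<T_2}|z-y|^{-b}d\mu_\infty(z).
\end{equation}
We apply Lemma \ref{born} to the domain $\Omega\cup B_{T_1\rho}$, with $R=T_2\rho$ and a fixed small $\vt$. For the lower bound, use the restriction of $\mu$ to $\{T_1\rho<|z|<(1-\vt)R\}$.

For the upper bound, use $\mu|_{B_{2R}}+\sum_{i\ge0}\mu_{E_{2^{-i}R}}$, restricted to $\{|z|\ge(1-\vt)T_1\rho\}$. By Lemma \ref{capa}, its potential is at least $1-2\vt$ q.e.\ on $\Sigma\cap\{T_1\rho\le|z|<R\}$ for small $\rho$. The same lemma shows that the added equilibrium measures contribute $o(\eta\rho^\nu)$, and it controls the integrals near $z=0$. Now \eqref{vague} gives \eqref{shell} on letting $\vt\to0$, because spheres are $\mu_\infty$-null.

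By Lemma \ref{smooth}, when $T_1>0$ the gradients at $y=0$ converge as well. We sum over dyadic shells, using \eqref{der} and $g(l)=0$. For dyadic $T$ this gives
\begin{equation}\label{grad}
\eta^{-1}\rho^{1-\nu}\,\nabla\tau_p^{T\rho}(0)\to-\kappa\int_{B_T}b|z|^{-b-2}z\,d\mu_\infty(z).
\end{equation}

\step{Step 3: conclusion.} Suppose that along a sequence $\eta\to0$ there are points $x\ne0$ with $\tau_p(x)\le\tau_p(0)$. Since $\tau_p\ge\tau_B(\cdot-le_n)$, Lemma \ref{ball} and \eqref{small} show that $x\to0$. Choose dyadic $\rho$ with $\rho/2\le|x|\le\rho$. Along a subsequence, $x/\rho\to y$. For dyadic $T\ge2$ and $R=T\rho$ we have
\begin{align*}
0\ge\tau_p(x)-\tau_p(0)={}&\big[\tau_p^R(x)-\tau_p^R(0)-\nabla\tau_p^R(0)\cdot x\big]\\
&+(\tau_p-\tau_p^R)(x)-(\tau_p-\tau_p^R)(0)+\nabla\tau_p^R(0)\cdot x.
\end{align*}
The bracket is at least $-C\eta\rho^\nu T^{\nu-2}$, by \eqref{der} and the convexity of $\tau_B$ near $0$. By Lemma \ref{born}(2) and \eqref{vague},
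\[\liminf\eta^{-1}\rho^{-\nu}(\tau_p-\tau_p^R)(x)\ge\kappa\int_{B_T}|z-y|^{-b}d\mu_\infty.\]
The last two terms are given by \eqref{shell} and \eqref{grad}. Altogether,
\[\kappa\int_{B_T}\big(|z-y|^{-b}-|z|^{-b}-b|z|^{-b-2}z\cdot y\big)d\mu_\infty(z)\le CT^{\nu-2}.\]
Letting $T\to\infty$ gives $(\Psi_1+\varsigma\Psi_2)(y)\le0$, contrary to Lemma \ref{model}. Hence, for small $\eta$, the origin is the only minimum point of $\tau_p$.\qed

\appendix
\section{Local behavior of $\tau_p$ (Proofs of Lemmas \ref{smooth} and \ref{born})}

\begin{proof}[Proof of Lemma \ref{smooth}]
By scaling, let $R=1$. Let $G_1,G_2$ be the two Green's functions. Then $h=G_2-G_1$ is nonnegative and harmonic in each variable in $B_1$. If $p\ge\frac n{n-2}$, then $T(x)=h(x,x)$, and the claim follows from Harnack's inequality and derivative estimates. Otherwise
\[T(x)=(p+1)\int_0^1\int_{\R^n}\big((G_1+th)^ph\big)(y,x)\,dy\,dt.\]
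Choose $\iota=\iota(n)$ so small that $G_1(y,x)\ge\frac12\Gamma(y-x)$ for $|x|\le\frac12$ and $|y-x|\le2\iota$. Split the integral with a smooth cutoff in $y-x$, equal to $1$ on $B_\iota$ and supported in $B_{2\iota}$.

In the outer part, $G_1+th$ and $h$ are nonnegative harmonic functions of $x$ in balls of a fixed radius. So their $x$-derivatives are bounded by constant multiples of the functions themselves. In the inner part, substitute $y=x+z$. The same bounds then hold, because the singular term $\Gamma(z)$ does not depend on $x$. Hence $|\nabla^jT(x)|\le CT(x)$ in $B_{1/2}$. The case $j=1$ gives $T(x)\le CT(0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{born}]
In both parts we have
\[\Gamma\mu(x)\le CR^\sigma\le C\vt^n.\]
In (1) this is immediate. In (2) it follows from \eqref{thin}, since (P3) gives $\Gamma\mu\le2P_{F\cap\overline B_R}$.

For $z\ne x$ let $B^z=B(z,\vt|z-x|)$. If $y\in B^z$, then $|y-x|=(1+O(\vt))|z-x|$. If $y\notin B^z$, then both $|y-x|$ and $|z-x|$ are at most $2|y-z|/\vt$.

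\step{Part (1).} Since $\Gamma\mu(x)<\frac12$, the set $F$ is thin at $x$. So $\omega_x$ does not charge polar sets. For $z\in B_R$,
\[\int_{\R^n\setminus B^z}\Gamma(z-y)d\mu(y)\le C\vt^{2-n}\Gamma\mu(x)\le C\vt.\]
Let $\mu'=|\cdot-x|^{-\sigma}\mu|_{B_{(1+2\vt)R}}$. It follows that $\Gamma\mu'\ge(1-C\vt)|\cdot-x|^{-\sigma}$ q.e.\ on $F\cap B_R$. By \eqref{diff},
\[\tau_p(x)-\tau_p^R(x)\le(1+C\vt)c_*\int\Gamma\mu'\,d\omega_x\le(1+C\vt)c_*\Gamma\mu'(x),\]
which is the assertion.

\step{Part (2).} Let $\mu'=\Gamma(\cdot-x)\mu$. The same splitting gives
\[\Gamma\mu'(z)\le\Gamma(z-x)\big[(1+C\vt)\Gamma\mu(z)+C\vt^{2-n}\Gamma\mu(x)\big]\le(1+C\vt)\Gamma(z-x).\]
For $|z|\le(1-\vt)R$, Harnack's inequality in $B_R$ and \eqref{thin} give
\[H^R(z,x)\le C\vt^{1-n}H^R(x,x)\le C\vt^{1-n}R^{\sigma+2-n}\le C\vt\,\Gamma(z-x).\]
The function $h=(H-H^R)(\cdot,x)$ is nonnegative and superharmonic in $\Omega\cup B_R$. It equals $G^R(\cdot,x)$ q.e.\ on $F$. Thus (P3) yields
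\[h\ge(1-C\vt)G^R\mu'\quad\text{in }\Omega\cup B_R.\]
If $p\ge\frac n{n-2}$, evaluation at $x$ finishes the proof.

If $p<\frac n{n-2}$, then by \eqref{el}
\[\tau_p(x)-\tau_p^R(x)\ge(1-C\vt)(p+1)\int I\,d\mu',\qquad I(z)=\int G^R(z,y)G(y,x)^pdy.\]
So it suffices to show that $(p+1)I(z)\ge(1-C\vt)c_*|z-x|^{-\sigma}$ for $|z|\le(1-\vt)R$. We have
\[\frac{c_*|z-x|^{-\sigma}}{p+1}-I(z)\le\int H^R(z,y)\Gamma(y-x)^pdy+C\int\Gamma(z-y)\Gamma(y-x)^p\Big(\frac{H(y,x)}{\Gamma(y-x)}\Big)^{1/n}dy.\]
The first integral is harmonic in $z\in B_R$, and at $z=x$ it is at most $\tau_p(x)$. Hence it is at most $C\vt^{1-n}\le C\vt|z-x|^{-\sigma}$.

For the second integral, use H\"older's inequality with exponents $\frac n{n-1}$ and $n$, together with \eqref{thin}. The annulus $t/2<|y-x|\le t$ contributes at most
\[Ct^{n-2-\sigma+\sigma/n}\max\{t,|z-x|\}^{2-n}.\]
The sum over dyadic $t$ is at most $C|z-x|^{-\sigma+\sigma/n}\le C\vt|z-x|^{-\sigma}$.
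\end{proof}

\end{document}
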